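\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sz}[1]{\langle #1\rangle}

\begin{document}

\title[Regularity and the convergence rate]{On the regularity of test functions and the convergence rate towards the Sato--Tate measure}
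\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G15, 11M41, 11N45, 43A77}

\begin{abstract}
Let $G$ be the Sato--Tate group of an abelian variety over a number field. Assuming standard conjectures on $L$-functions, Fit\'e and Guitart gave a formula for the mean square of the Sato--Tate error term of a virtual character of $G$. Under the same conjectures, we extend the formula to class functions of any Sobolev regularity $\sigma>0$. It holds without exception if $\sigma>\frac12\dim G$. Otherwise it holds for all translates of the function outside a set of Hausdorff dimension at most $\dim G-2\sigma$. Both bounds are optimal for every abelian variety with potential complex multiplication. For virtual characters we also remove the Riemann Hypothesis, by deciding exactly when the mean square is finite. As an application we prove, unconditionally, that the normalized Sato--Tate discrepancy of every elliptic curve over $\Q$ with complex multiplication has infinite mean square.
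\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: intro}

Fix an abelian variety $A$ of dimension $g\geq 1$ over a number field $k$, and let $G\subseteq\USp(2g)$ be its Sato--Tate group. We write $\mu$ for the Haar probability measure of $G$, $G^0$ for its identity component, $D$ for its dimension, and $R$ for the rank of $G^0$. A prime $\fp$ of good reduction determines a conjugacy class $y_\fp$ of $G$, whose eigenvalues are those of Frobenius divided by the square root of the norm $|\fp|$. All sums over $\fp$ run over these primes, and $\pi(x)$ counts those of norm at most $x$.

For a bounded Borel class function $\varphi\colon G\to\C$, put
\begin{equation}\label{eq: defI}
\delta(\varphi,x):=\frac1{\pi(x)}\sum_{|\fp|\leq x}\varphi(y_\fp)-\int_G\varphi\,d\mu\,,\qquad
I(\varphi,X):=\frac1{\log X}\int_2^X|\delta(\varphi,x)|^2\,dx\,,
\end{equation}
where $X\geq e$ and $\delta(\varphi,x):=0$ if $\pi(x)=0$. The Sato--Tate conjecture says that $\delta(\varphi,x)\to0$ for every continuous $\varphi$. Fit\'e and Guitart \cite{FG} proposed to measure the speed of this convergence by the limit of $I(\varphi,X)$ as $X\to\infty$, which they call the \emph{asymptotic $L^2$-norm}. It is governed by the $L$-functions $L(\chi,s)$ of the irreducible characters $\chi$ of $G$, whose completions $\Lambda(\chi,s)$ are recalled in \S\ref{section: explicit}.

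\begin{ass}\label{ass}
Each nontrivial irreducible character $\chi$ of $G$ has the following properties.
\begin{enumerate}
\item The function $\Lambda(\chi,s)$ is entire of order $1$, is a constant multiple of $\Lambda(\bar\chi,1-s)$, and has no zero with $\Re(s)\geq 1$.
\item All zeros of $\Lambda(\chi,s)$ have real part $1/2$.
\end{enumerate}
\end{ass}

\begin{remark}\label{remark: known}
In \cite{FG}, part (1) is replaced by the stronger hypothesis of automorphy. Part (1) is a theorem for every elliptic curve over $\Q$, by Hecke in the case of complex multiplication (CM) and by Newton and Thorne \cite{NT} otherwise.
\end{remark}

Let $d_\chi$ be the degree of $\chi$ and $u_\chi$ its Frobenius--Schur index. Let $m_\chi(\gamma)$ be the order of vanishing of $\Lambda(\chi,s)$ at $1/2+i\gamma$, and put $r_\chi:=m_\chi(0)$. The main theorem of \cite{FG} states that, under their hypotheses, every virtual character $\varphi=\sum c_\chi\chi$ (a finite sum, with $c_\chi\in\C$) satisfies
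\begin{equation}\label{eq: main}
I(\varphi):=\lim_{X\to\infty}I(\varphi,X)=\Big|\sum_{\chi\neq1}c_\chi(2r_\chi+u_\chi)\Big|^2+\sum_{\gamma\neq0}\frac{\big|\sum_{\chi\neq1}c_\chi m_\chi(\gamma)\big|^2}{1/4+\gamma^2}\,.
\end{equation}
More precisely, \cite[Thm.~1.3]{FG} is the form that \eqref{eq: main} takes when the nonreal zeros are simple and belong to only one of the $L$-functions. The multiplicities were taken into account by Devin \cite[Thm.~2.1]{Dev20}, and they cannot be omitted (see \S\ref{example: common}). The method goes back to Sarnak \cite{Sar}, and to \cite{RS} and \cite{ANS}.

The purpose of this article is to find out for which test functions \eqref{eq: main} is true. Expansions in infinitely many characters were already considered by Sarnak \cite{Sar}. The strongest result that we know of is due to Devin \cite[Thm.~2.2]{Dev21}. She obtains a limiting distribution, with the mean and variance corresponding to \eqref{eq: main}, provided that
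\begin{equation}\label{eq: Devin}
\sum_\chi|c_\chi|\,d_\chi\log\mathfrak q_\chi<\infty\,,
\end{equation}
where $\mathfrak q_\chi$ is the analytic conductor. Let $\lambda_\chi\geq0$ be the eigenvalue of the Laplacian of $G$ on $\chi$, and put $\sz\chi:=2+\sqrt{\lambda_\chi}$. A class function $\sum c_\chi\chi$ lies in the Sobolev space $H^\sigma(G)$ when $\sum|c_\chi|^2\sz\chi^{2\sigma}$ is finite. Up to a logarithmic factor $\log\mathfrak q_\chi$ has size $d_\chi$, so \eqref{eq: Devin} covers $H^\sigma(G)$ for $\sigma>D-R/2$. For an elliptic curve without CM this means $\sigma>5/2$.

We will treat every $\sigma>0$. Define the \emph{translate} of a class function $\varphi$ by $t\in G$ to be the class function
$$
\varphi_t(y):=\int_G\varphi(thyh^{-1})\,d\mu(h)\,.
$$
Thus $\varphi_1=\varphi$, and $\varphi_t(y)=\varphi(ty)$ if $G$ is abelian. We say that a class function with Fourier coefficients $c_\chi$ \emph{satisfies} \eqref{eq: main} if the series over $\chi$ converge, when summed in order of increasing $\sz\chi$, and the two sides exist, are finite, and are equal. Our main result is the following.

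\begin{theorem}\label{theorem: main}
Suppose that Assumption~\ref{ass} holds. Let $\varphi$ be a bounded Borel class function in $H^\sigma(G)$.
\begin{enumerate}[(i)]
\item If $\sigma>D/2$ and $\varphi$ is continuous, then $\varphi$ and all its translates satisfy \eqref{eq: main}.
\item If $0<\sigma\leq D/2$ and $\varphi$ is continuous outside a closed set of Hausdorff dimension at most $D-2\sigma$, then $\varphi_t$ satisfies \eqref{eq: main} for all $t\in G$ outside a set of Hausdorff dimension at most $D-2\sigma$.
\end{enumerate}
\end{theorem}

When $G^0$ is abelian, that is, when $A$ has potential CM, we have $D=R$ and part (i) is essentially Devin's theorem. In all other cases it lowers the threshold, by $g^2$ derivatives when $G=\USp(2g)$. In the range of part (ii) the expansion of $\varphi$ need not converge absolutely, and the $L$-functions can no longer be treated one at a time.

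Neither part can be improved in general. Let $\cC^\sigma(G)$ be the H\"older--Zygmund space, which is the usual H\"older space if $\sigma\notin\Z$. It consists of continuous functions and is contained in $H^{\sigma'}(G)$ for all $\sigma'<\sigma$.

\begin{theorem}\label{theorem: optimal}
\begin{enumerate}[(i)]
\item For every $A$, unconditionally, there is a class function $\varphi\in\cC^{R/2}(G)$ with $\limsup_{X\to\infty}I(\varphi,X)=\infty$. In particular, the threshold $D/2$ is optimal if $G^0$ is abelian.
\item Suppose that $G^0$ is abelian and that Assumption~\ref{ass} holds. For every $0<\sigma<D/2$ there is a class function $\varphi\in\cC^\sigma(G)$ such that the set of $t$ with $\limsup_{X\to\infty}I(\varphi_t,X)=\infty$ has Hausdorff dimension exactly $D-2\sigma$.
\end{enumerate}
\end{theorem}

For virtual characters the Riemann Hypothesis can be moved from the hypotheses to the conclusion. Without it, Devin has obtained limiting distributions for a different normalization \cite{Dev20} and oscillation results \cite[\S2]{Dev21}. We need a lower bound that is valid for all large $X$.

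\begin{theorem}\label{theorem: noRH}
Suppose only that Assumption~\ref{ass}~(1) holds, and let $\varphi=\sum_{\chi\neq1}c_\chi\chi$ be a virtual character. If $\sum c_\chi\ord_{s=\rho}\Lambda(\chi,s)=0$ whenever $\Re(\rho)>1/2$, then $\varphi$ satisfies \eqref{eq: main}. If this sum is nonzero for some $\rho$ with $\Re(\rho)>1/2$, then $I(\varphi,X)\geq X^{2\Re(\rho)-1-\epsilon}$ for every $\epsilon>0$ and all large $X$. Thus $I(\varphi)$ always exists in $[0,\infty]$.
\end{theorem}

Mazur \cite[\S1.7, \S1.9]{Maz} measures the convergence rate by the $L^2$ and $L^\infty$ norms of the error term for intervals. Let $A$ be an elliptic curve, and denote the eigenvalues of an element of $G$ by $e^{\pm i\theta}$, with $\theta\in[0,\pi]$. Regarding functions of $\theta$ as class functions, put
$$
\Delta(\theta,x):=\delta(\mathbf 1_{[0,\theta]},x)\,,\qquad I_q(X):=\frac1{\log X}\int_2^X\|\Delta(\cdot,x)\|_q^2\,dx\,,
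$$
where $\|\cdot\|_q$ is the norm of $L^q([0,\pi],d\theta/\pi)$. Sarnak \cite{Sar} observed that the variance attached to an interval should be infinite without CM, while with CM one should see an actual bias. One might therefore hope that, for CM curves, the theory extends to all intervals uniformly, or to all functions of bounded variation. This is false.

\begin{theorem}\label{theorem: Mazur}
Let $A$ be an elliptic curve over $\Q$ with CM. The following statements hold unconditionally.
\begin{enumerate}[(i)]
\item Let $1\leq q<\infty$. Then $I_q(X)$ is bounded if and only if Assumption~\ref{ass}~(2) holds.
\item There is $c>0$ such that $\liminf_{X\to\infty}I_q(X)\geq cq^2$ for all large $q$. Consequently,
$$
\lim_{X\to\infty}\frac1{\log X}\int_2^X\sup_{0\leq\theta\leq\pi}|\Delta(\theta,x)|^2\,dx=\infty\,.
$$
\item There is an absolutely continuous function $\varphi$ on $[0,\pi]$ with $\limsup_{X\to\infty}I(\varphi,X)=\infty$.
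\end{enumerate}
\end{theorem}

The divergence in (ii) is caused by the ranks $r_\chi$. It was suggested to us by \cite[Thm.~3.1]{Dev21}. There it is shown, assuming the Riemann Hypothesis and that every $r_\chi$ is as small as the root number allows, that the bias for $y^2=x^3-x$ is a principal value integral with poles at $\pi/4$ and $3\pi/4$. We replace the first hypothesis by Theorem~\ref{theorem: noRH}, and the second by a nonvanishing theorem of Greenberg together with a positivity argument.

Two questions are left open. If $G^0$ is not abelian, we do not know where the threshold for Theorem~\ref{theorem: main}~(i) lies in $[R/2,D/2]$. We also cannot decide whether a prescribed interval has finite asymptotic $L^2$-norm.

After some preliminaries in \S\ref{section: background}, we prove Theorem~\ref{theorem: main} in \S\ref{section: proof}. The main step is a maximal inequality, which bounds the supremum of $I(\varphi_t,X)$ over $X$, on average over $t$, with no information on the spacing of the zeros. It combines a lemma of Gallagher \cite{Gal} with the square variation form of the Rademacher--Menshov inequality (see \cite{LL}), applied to the zeros of all the $L$-functions ordered by height. The passage to Hausdorff dimension is modelled on the classical theory of divergence sets of Fourier series \cite{Beu}. Theorems~\ref{theorem: optimal} and~\ref{theorem: noRH} are proved in \S\ref{section: lower}, and Theorem~\ref{theorem: Mazur} in \S\ref{section: Mazur}. Some examples are collected in \S\ref{section: examples}.

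\textbf{Notations.} Implied constants may depend on $A$, $k$ and $\sigma$. Other dependencies are indicated. The letter $\chi$ always denotes an irreducible character of $G$.

\section{Background}\label{section: background}

\subsection{Mean values}

For a locally square integrable function $F$ on $[0,\infty)$, put
$$
\|F\|_*^2:=\sup_{U\geq1}\frac1U\int_0^U|F(v)|^2\,dv\,,\qquad\|F\|_\cB^2:=\limsup_{U\to\infty}\frac1U\int_0^U|F(v)|^2\,dv\,.
$$
Let $\cB$ be the Besicovitch space, that is, the closure for the seminorm $\|\cdot\|_\cB$ of the finite sums $\sum b(\gamma)e^{i\gamma v}$ with $\gamma\in\R$. For $F\in\cB$ the Fourier coefficients $\widehat F(\gamma):=\lim_U\frac1U\int_0^UF(v)e^{-i\gamma v}dv$ exist, and
\begin{equation}\label{eq: Parseval}
\lim_{U\to\infty}\frac1U\int_0^U|F(v)|^2\,dv=\sum_\gamma|\widehat F(\gamma)|^2<\infty\,.
\end{equation}
Both facts are clear for finite sums and pass to the closure.

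For a bounded class function $\varphi$ of mean zero and $v\geq0$, define
$$
\psi(\varphi,v):=ve^{-v/2}\sum_{|\fp|\leq e^v}\varphi(y_\fp)\,,\qquad\vartheta(\varphi,v):=e^{-v/2}\sum_{|\fp|\leq e^v}\varphi(y_\fp)\log|\fp|\,.
$$
We write $\psi(\varphi)$ and $\vartheta(\varphi)$ for these functions of $v$.

\begin{lemma}\label{lemma: abel}
Uniformly in $\varphi$ and $U\geq1$, we have $I(\varphi,e^U)\asymp\frac1U\int_0^U|\vartheta(\varphi,v)|^2dv$. If $\vartheta(\varphi)$ lies in $\cB$ and has Fourier coefficients $b(\gamma)$, then the same is true of $\psi(\varphi)$, and $I(\varphi,X)\to\sum_\gamma|b(\gamma)|^2$.
\end{lemma}

\begin{proof}
We have $I(\varphi,e^U)=\frac1U\int_0^U|\psi(\varphi,v)|^2\omega(v)\,dv$, where $\omega(v):=e^{2v}/(v\pi(e^v))^2$ if $\pi(e^v)>0$ and $\omega(v):=1$ otherwise. By the Prime Ideal Theorem, $\omega\asymp1$ and $\omega(v)\to1$. Partial summation in the two directions gives
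$$
\psi(\varphi,v)-\vartheta(\varphi,v)=\int_{\log2}^ve^{-(v-w)/2}\,\frac{v}{w^2}\,\vartheta(\varphi,w)\,dw=\int_{\log2}^ve^{-(v-w)/2}\,\frac{\psi(\varphi,w)}{w}\,dw\,.
$$
Since $v/w\ll1+v-w$, Young's inequality bounds the norm of $\psi(\varphi)-\vartheta(\varphi)$ in $L^2(0,U)$ by a constant times that of either $\vartheta(\varphi,w)/w$ or $\psi(\varphi,w)/w$. This proves the first claim. If $\vartheta(\varphi)\in\cB$, then $\|\vartheta(\varphi)\|_*<\infty$, so $\vartheta(\varphi,w)/w$ lies in $L^2(0,\infty)$. Hence so does $\psi(\varphi)-\vartheta(\varphi)$, and the second claim follows from \eqref{eq: Parseval}.
\end{proof}

Let $b\colon\R\to\C$ have locally finite support. For $n\in\Z$, define its square variation on $[n,n+1)$ by
$$
V_n(b)^2:=\max_{\mathcal J}\sum_{J\in\mathcal J}\Big|\sum_{\gamma\in J}b(\gamma)\Big|^2,
$$
where $\mathcal J$ runs over the finite families of disjoint subintervals of $[n,n+1)$.

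\begin{lemma}\label{lemma: Gallagher}
For every bounded interval $K$ we have $\big\|\sum_{\gamma\in K}b(\gamma)e^{i\gamma v}\big\|_*^2\ll\sum_nV_n(b)^2$, where $n$ runs over the integers such that $[n,n+1)$ meets $K$.
\end{lemma}

\begin{proof}
Write $S(y)$ for the sum of $b(\gamma)$ over $\gamma\in K\cap(y/U,(y+1)/U]$. Gallagher's lemma \cite[Lem.~1]{Gal} states that
$$
\frac1U\int_0^U\Big|\sum_{\gamma\in K}b(\gamma)e^{i\gamma v}\Big|^2dv\ll\int_\R|S(y)|^2\,dy=\int_0^1\sum_{l\in\Z}|S(y+l)|^2\,dy\,.
$$
For fixed $y$, the intervals in the last sum are disjoint. If $U\geq1$, each of them meets at most two of the intervals $[n,n+1)$. So the sum is at most $2\sum_nV_n(b)^2$.
\end{proof}

Let $(\Omega,\nu)$ be a probability space. We call a finite family $(f_\chi)_{\chi\in\cX}$ in $L^2(\nu)$ \emph{$B$-bounded} if
$$
\Big\|\sum_{\chi\in\cX}z_\chi f_\chi\Big\|_{L^2(\nu)}\leq B\max_{\chi\in\cX}|z_\chi|\qquad\text{for all }(z_\chi)\in\C^\cX.
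$$
We will use the following version of the Rademacher--Menshov inequality.

\begin{lemma}\label{lemma: RM}
Let $(f_\chi)_{\chi\in\cX}$ be $B$-bounded. Let $w_{\chi,i}\in\C$, for $1\leq i\leq N$, satisfy $\sum_i|w_{\chi,i}|\leq W$ for each $\chi$. For $J\subseteq\{1,\dots,N\}$, put $S_J:=\sum_{i\in J}\sum_\chi w_{\chi,i}f_\chi$. Then
$$
\int_\Omega\max_{\mathcal J}\sum_{J\in\mathcal J}|S_J|^2\,d\nu\ll B^2W^2\log^2(2N)\,,
$$
where $\mathcal J$ runs over the families of disjoint intervals in $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
A \emph{block of level} $l\geq0$ is a set $\{a2^l+1,\dots,(a+1)2^l\}$ contained in $\{1,\dots,N\}$. There are $L\ll\log(2N)$ levels. Every interval is a disjoint union of at most $2L$ blocks, and disjoint intervals use different blocks. By the Cauchy--Schwarz inequality, the integrand is at most $2L\sum_Q|S_Q|^2$, where $Q$ runs over all blocks.

Now let $Q$ run over the blocks of one level. Then $\sum_Q\|S_Q\|^2$ is the average of $\|\sum_Q\pm S_Q\|^2$ over all choices of signs. These blocks are disjoint, so $\sum_Q\pm S_Q=\sum_\chi z_\chi f_\chi$ with $|z_\chi|\leq W$. Each level therefore contributes at most $B^2W^2$.
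\end{proof}

\subsection{Harmonic analysis on $G$}

Give $G$ the bi-invariant Riemannian metric induced by the Hilbert--Schmidt norm on matrices. Its heat kernel $p_\tau=\sum_\chi d_\chi e^{-\tau\lambda_\chi}\chi$ is a probability density supported on $G^0$. It satisfies the Gaussian bound (see \cite{VSC})
\begin{equation}\label{eq: heat}
p_\tau(y)\ll\tau^{-D/2}\exp(-c\operatorname{dist}(y,1)^2/\tau)\qquad(y\in G^0,\ 0<\tau\leq1)
\end{equation}
for some $c>0$. In particular, if $f$ is bounded and continuous at $y$, then $(p_\tau*f)(y)\to f(y)$ as $\tau\to0$. Taking $y=1$ and $\tau=M^{-2}$ in \eqref{eq: heat}, we get
\begin{equation}\label{eq: Weyl}
\sum_{\sz\chi\leq M}d_\chi^2\ll M^D\,.
\end{equation}

A Borel probability measure $\nu$ on $G$ has \emph{exponent} $\alpha\geq0$ if every ball of radius $\eta$ has measure $O_\nu(\eta^\alpha)$. By Frostman's lemma \cite[Thm.~8.8]{Mat}, a Borel set of Hausdorff dimension greater than $\alpha$ carries such a measure. Conversely, such a measure vanishes on sets of dimension less than $\alpha$.

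\begin{lemma}\label{lemma: trace}
If $\nu$ has exponent $\alpha$ and $f=\sum_{\sz\chi\leq M}z_\chi\chi$, then $\int|f|^2d\nu\ll_\nu M^{D-\alpha}\sum|z_\chi|^2$.
\end{lemma}

\begin{proof}
Let $\tau=M^{-2}$ and $\tilde f=\sum z_\chi e^{\tau\lambda_\chi}\chi$. Then $f=p_\tau*\tilde f$, so $|f|^2\leq p_\tau*|\tilde f|^2$. Therefore
$$
\int|f|^2\,d\nu\leq e^2\sum|z_\chi|^2\cdot\sup_y\int p_\tau(ty^{-1})\,d\nu(t)\,.
$$
By \eqref{eq: heat}, the last integral is $\ll_\nu M^D\sum_{n\geq1}e^{-c(n-1)^2}(n/M)^\alpha\ll M^{D-\alpha}$.
\end{proof}

\subsection{The explicit formula}\label{section: explicit}

The Euler factor of $L(\chi,s)$ at a good prime is $\det(1-\varrho(y_\fp)|\fp|^{-s})^{-1}$, where $\varrho$ affords $\chi$. At a bad prime it has at most $d_\chi$ reciprocal roots, all of absolute value at most $1$. The completed function has the form
$$
\Lambda(\chi,s)=N_\chi^{s/2}L(\chi,s)\prod_{j=1}^{d_\chi[k:\Q]}\pi^{-s/2}\,\Gamma\Big(\frac{s+\kappa_{\chi,j}}2\Big)\,,
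$$
where $\log N_\chi\ll d_\chi$, and the $\kappa_{\chi,j}\in\frac12\Z$ satisfy $0\leq\kappa_{\chi,j}\ll\sz\chi$. For these facts see \cite[\S2.2]{BFK} and \cite[Rmk.~4.1]{FG}. The last bound holds because the weights of $\varrho$, which determine the Hodge types, are $O(\sz\chi)$.

Suppose that Assumption~\ref{ass}~(1) holds and that $\chi\neq1$. Write $-L'/L(\chi,s)=\sum\Lambda_\chi(n)n^{-s}$, and let $\rho$ run over the zeros of $\Lambda(\chi,s)$ with multiplicity. We use two standard facts (see \cite[Ch.~5]{IK} and \cite{Mur}). The first is the estimate
\begin{equation}\label{eq: zeros}
\#\{\rho:n\leq\Im(\rho)<n+1\}\ll d_\chi\log\big(\sz\chi(|n|+2)\big)\,.
\end{equation}
The second is the explicit formula
\begin{equation}\label{eq: explicit}
\sum_{n\leq x}\Lambda_\chi(n)=-\sum_{|\Im(\rho)|\leq T}\frac{x^\rho}\rho+\sum_{|\Im(\rho)|<1}\frac1\rho+O\big(d_\chi\log^2(x\sz\chi)\big)\qquad(T\geq x\geq2)\,.
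\end{equation}
Estimating trivially the bad primes and the powers of exponent at least $3$, we also have
\begin{equation}\label{eq: powers}
e^{-v/2}\sum_{n\leq e^v}\Lambda_\chi(n)=\vartheta(\chi,v)+e^{-v/2}\sum_{|\fp|\leq e^{v/2}}\chi(y_\fp^2)\log|\fp|+O(d_\chi e^{-v/6})\,.
\end{equation}

Put
$$
b_\chi(0):=-(2r_\chi+u_\chi)\,,\qquad b_\chi(\gamma):=-\frac{m_\chi(\gamma)}{1/2+i\gamma}\quad(\gamma\neq0)\,,\qquad b_\varphi:=\sum_{\chi\neq1}c_\chi b_\chi\,.
$$
The right hand side of \eqref{eq: main} is then $\sum_\gamma|b_\varphi(\gamma)|^2$. Put also $E(v):=e^{-v/2}\sum_{|\fp|\leq e^{v/2}}\log|\fp|-1$. This is a bounded function that does not depend on $\chi$.

\begin{lemma}\label{lemma: uniform}
Suppose that Assumption~\ref{ass} holds and that $\chi\neq1$. For $v\geq0$ we have
\begin{equation}\label{eq: Murty}
\vartheta(\chi,v)\ll d_\chi(v+\log\sz\chi)^2\,.
\end{equation}
For $v\geq1$ and $T\geq e^v$ we have
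\begin{equation}\label{eq: uniform}
\vartheta(\chi,v)=\sum_{|\gamma|\leq T}b_\chi(\gamma)e^{i\gamma v}-u_\chi E(v)+O\big(\sz\chi^{D+1}e^{-v/6}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: zeros} and the Riemann Hypothesis, the second sum on the right of \eqref{eq: explicit} is absorbed by the error term. The bound \eqref{eq: Murty}, which is due to Murty \cite{Mur}, follows from \eqref{eq: zeros}--\eqref{eq: powers} with $T=e^v$.

The function $y\mapsto\chi(y^2)$ is the difference of the characters of $\operatorname{Sym}^2\varrho$ and $\wedge^2\varrho$, and its mean is $u_\chi$. The constituents $\chi'$ of these two representations have total degree $d_\chi^2\ll\sz\chi^D$, and they satisfy $\sz{\chi'}\leq2\sz\chi$. Apply \eqref{eq: Murty} to the nontrivial ones. The middle term on the right of \eqref{eq: powers} becomes
$$
u_\chi(1+E(v))+O\big(\sz\chi^De^{-v/4}(v+\log\sz\chi)^2\big)\,.
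$$
Together with \eqref{eq: explicit}, this gives \eqref{eq: uniform}.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: proof}

We begin with finite sums of characters. By Lemma~\ref{lemma: abel}, the next statement contains the first half of Theorem~\ref{theorem: noRH}.

\begin{proposition}\label{proposition: finite}
Suppose that Assumption~\ref{ass}~(1) holds. Let $\varphi=\sum_{\chi\neq1}c_\chi\chi$ be a virtual character such that $\sum c_\chi\ord_{s=\rho}\Lambda(\chi,s)=0$ whenever $\Re(\rho)>1/2$. Then $\vartheta(\varphi)$ lies in $\cB$ and has Fourier coefficients $b_\varphi(\gamma)$.
\end{proposition}

\begin{proof}
The zeros of each $\Lambda(\chi,s)$ are symmetric under $\rho\mapsto1-\bar\rho$. So all zeros off the critical line cancel when we sum \eqref{eq: explicit} with the coefficients $c_\chi$. Assumption~\ref{ass}~(1) implies that the $y_\fp$ are equidistributed \cite[App.\ to Ch.~I]{Ser}, so the middle term on the right of \eqref{eq: powers} tends to $u_\chi$. Hence, uniformly for $T\geq e^v$, the difference
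$$
\vartheta(\varphi,v)-\sum_{|\gamma|\leq T}b_\varphi(\gamma)e^{i\gamma v}
$$
is bounded for $v\geq1$ and tends to $0$ as $v\to\infty$. By \eqref{eq: zeros} we have $V_n(b_\varphi)\ll_\varphi\log(|n|+2)/(|n|+1)$. Fix $T_0\geq2$. On $[1,U]$ take $T=e^U$, and apply Lemma~\ref{lemma: Gallagher} to the two intervals $T_0<|\gamma|\leq T$. We obtain
$$
\Big\|\vartheta(\varphi,v)-\sum_{|\gamma|\leq T_0}b_\varphi(\gamma)e^{i\gamma v}\Big\|_\cB^2\ll_\varphi\frac{\log^2T_0}{T_0}\,,
$$
and we let $T_0\to\infty$.
\end{proof}

For the rest of this section, Assumption~\ref{ass} is in force. To exchange the limit in $X$ with an infinite sum of characters we need bounds for $\|\cdot\|_*$, and not only for $\|\cdot\|_\cB$. They are provided by the following maximal inequality.

\begin{proposition}\label{proposition: maximal}
Let $M\geq2$, and let $\cX$ be a set of nontrivial irreducible characters with $\sz\chi\leq M$. Let $(f_\chi)_{\chi\in\cX}$ be a $B$-bounded family on $(\Omega,\nu)$, and put $\phi^t:=\sum_{\chi\in\cX}f_\chi(t)\chi/d_\chi$. Then
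$$
\int_\Omega\|\vartheta(\phi^t)\|_*^2\,d\nu(t)\ll B^2\log^5M\,.
$$
\end{proposition}

\begin{proof}
Let $v_0:=6(2D+1)\log M$. For $v\leq v_0$, the bound \eqref{eq: Murty} gives $\vartheta(\chi,v)/d_\chi\ll\log^2M$. By $B$-boundedness,
\begin{equation}\label{eq: small}
\int_\Omega\int_0^{v_0}|\vartheta(\phi^t,v)|^2\,dv\,d\nu(t)\ll B^2\log^5M\,.
\end{equation}
For $v_0\leq v\leq U$, we use \eqref{eq: uniform} with $T=e^U$. Its error term is $O(M^{-D})$, so
$$
\vartheta(\phi^t,v)=\sum_{|\gamma|\leq e^U}b_{\phi^t}(\gamma)e^{i\gamma v}+O(Y(t))\,,\qquad Y(t):=\Big|\sum_{\chi\in\cX}\frac{u_\chi}{d_\chi}f_\chi(t)\Big|+M^{-D}\sum_{\chi\in\cX}|f_\chi(t)|\,.
$$
By Lemma~\ref{lemma: Gallagher}, it follows that
\begin{equation}\label{eq: three}
\|\vartheta(\phi^t)\|_*^2\ll\int_0^{v_0}|\vartheta(\phi^t,v)|^2\,dv+Y(t)^2+\sum_{n\in\Z}V_n(b_{\phi^t})^2\,.
\end{equation}
Since $|u_\chi|\leq1$ and $\#\cX\ll M^D$, we have $\|Y\|_{L^2(\nu)}\ll B$.

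It remains to treat the square variations. Fix $n$ and put $L_n:=\log(M(|n|+2))$. Let $\gamma_1<\dots<\gamma_N$ be the points of $[n,n+1)$ at which some $b_\chi$ with $\chi\in\cX$ is nonzero, and put $w_{\chi,i}:=b_\chi(\gamma_i)/d_\chi$. By \eqref{eq: Weyl} and \eqref{eq: zeros},
$$
N\ll M^DL_n\,,\qquad\sum_i|w_{\chi,i}|\ll\frac{L_n}{|n|+1}\,.
$$
As $b_{\phi^t}(\gamma_i)=\sum_\chi w_{\chi,i}f_\chi(t)$, Lemma~\ref{lemma: RM} yields
$$
\int_\Omega V_n(b_{\phi^t})^2\,d\nu(t)\ll\frac{B^2L_n^4}{(|n|+1)^2}\,.
$$
The sum over $n$ is $O(B^2\log^4M)$. We conclude by \eqref{eq: small} and \eqref{eq: three}.
\end{proof}

Taking $\Omega$ to be a point and $\cX=\{\chi\}$, and using Lemma~\ref{lemma: abel}, we get in particular
\begin{equation}\label{eq: single}
\sup_XI(\chi,X)\ll d_\chi^2\log^5\sz\chi\,.
\end{equation}

We now pass to infinite sums. Let $(\phi^t)_{t\in\Omega}$ be a family of bounded Borel class functions. Write $f_\chi(t)/d_\chi$ for the coefficient of $\chi$ in $\phi^t$, and suppose that each $f_\chi$ is measurable. For $j\geq1$, put
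$$
\cX_j:=\{\chi\neq1:2^j\leq\sz\chi<2^{j+1}\}\,,\qquad\phi^t_j:=\sum_{\chi\in\cX_j}f_\chi(t)\chi/d_\chi\,.
$$
Let $Z$ be the set of $t$ for which one of the series
\begin{equation}\label{eq: series}
\sum_j\|\vartheta(\phi^t_j)\|_*\,,\qquad\sum_{\chi\neq1}f_\chi(t)\frac{\chi(y_\fp)}{d_\chi}\,,\qquad\sum_{\chi\neq1}f_\chi(t)\frac{b_\chi(\gamma)}{d_\chi}
\end{equation}
diverges, for some $\fp$ or some $\gamma$. Only countably many $\gamma$ give a nonzero series, so $Z$ is measurable. Note that $Z$ does not depend on $\nu$.

\begin{theorem}\label{theorem: family}
If $t\notin Z$ and $\phi^t$ is continuous at every $y_\fp$, then $\phi^t$ satisfies \eqref{eq: main}. If $(f_\chi)_{\chi\in\cX_j}$ is $B_j$-bounded on $(\Omega,\nu)$ and $\sum_jj^{5/2}B_j<\infty$, then $\nu(Z)=0$.
\end{theorem}

\begin{proof}
We may assume that $\phi^t$ has mean zero. Let $t\notin Z$. By Abel's theorem, the sum of the second series in \eqref{eq: series} is
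$$
\lim_{\tau\to0}\sum_{\chi\neq1}e^{-\tau\lambda_\chi}f_\chi(t)\frac{\chi(y_\fp)}{d_\chi}=\lim_{\tau\to0}(p_\tau*\phi^t)(y_\fp)=\phi^t(y_\fp)\,.
$$
Thus $\vartheta(\phi^t,v)=\sum_j\vartheta(\phi^t_j,v)$ for every $v$. Since the first series in \eqref{eq: series} converges, this expansion also converges for $\|\cdot\|_*$, and hence for $\|\cdot\|_\cB$. By Proposition~\ref{proposition: finite}, the function $\vartheta(\phi^t)$ lies in $\cB$, and its Fourier coefficient at $\gamma$ is the sum of the third series. Lemma~\ref{lemma: abel} now gives \eqref{eq: main}.

For the second claim, Proposition~\ref{proposition: maximal} shows that the integral of the first series is $O(\sum j^{5/2}B_j)$, so it converges almost everywhere. Each of the others has the form $\sum z_\chi f_\chi(t)$, where $z_\chi\ll_\gamma\log\sz\chi$ by \eqref{eq: zeros}. List $\cX_j$ in the order of summation, and apply Lemma~\ref{lemma: RM} with $w_{\chi,i}=z_\chi$ if $\chi$ is the $i$-th element, and $w_{\chi,i}=0$ otherwise. We find that the largest partial sum inside $\cX_j$ has norm $O_\gamma(j^2B_j)$ in $L^2(\nu)$. These maxima are therefore summable over $j$ almost everywhere, and wherever they are, the series converges.
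\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
We apply Theorem~\ref{theorem: family} with $\Omega=G$ and $\phi^t=\varphi_t$. Translation is a contraction on square integrable class functions, and $\chi_t=\chi(t)\chi/d_\chi$ by Schur's lemma. Hence $f_\chi=c_\chi\chi$. If $\nu$ has exponent $\alpha$, Lemma~\ref{lemma: trace} shows that we may take
$$
B_j^2\ll_\nu2^{j(D-\alpha)}\sum_{\chi\in\cX_j}|c_\chi|^2\ll_\varphi2^{-j(2\sigma+\alpha-D)}\,.
$$
So $\nu(Z)=0$ whenever $\alpha>D-2\sigma$. In case (i) this applies to every Dirac measure, with $\alpha=0$, and so $Z$ is empty. As all the translates are continuous, (i) follows. In case (ii), Frostman's lemma shows that the Borel set $Z$ has dimension at most $D-2\sigma$.

It remains to deal with the closed set $S$ outside which $\varphi$ is continuous. For $y\in G$, consider the Borel set
$$
Z_y:=\big\{t\in G:\mu\{h:thyh^{-1}\in S\}>0\big\}\,.
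$$
If $t\notin Z_y$, then $\varphi_t$ is continuous at $y$ by dominated convergence. If $\nu$ has exponent $\alpha>D-2\sigma$, it vanishes on every translate of $S$, so $\nu(Z_y)=0$ by Fubini's theorem. Hence $Z_y$ has dimension at most $D-2\sigma$. Choosing one $y$ in each class $y_\fp$, we see that the exceptional set lies in a countable union of sets of dimension at most $D-2\sigma$.
\end{proof}

\begin{remark}
For the test functions $\phi$ to which it applies, the proof shows that $\psi(\phi)\in\cB$. If $\phi$ is real, then $\psi(\phi)$ has a limiting distribution (see \cite[\S2]{ANS}), with mean $b_\phi(0)$. So the description of the Chebyshev bias in \cite[\S7]{FG} holds in the same range as \eqref{eq: main}.
\end{remark}

\section{Lower bounds for the asymptotic $L^2$-norm}\label{section: lower}

\subsection{Zeros off the critical line}

We isolate one zero by means of a kernel that vanishes at all the others. This device is familiar from Pintz's work on the Prime Number Theorem \cite{Pin}.

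\begin{proof}[Proof of Theorem~\ref{theorem: noRH}]
In view of Proposition~\ref{proposition: finite}, we may suppose that $F(s):=-\sum c_\chi L'/L(\chi,s)$ has a pole at some $\rho$ with $\Re(\rho)>1/2$. Put
$$
H(s):=(s-\rho)^{-n}\prod_{c_\chi\neq0}\Lambda(\chi,s)\,,
$$
where $n$ is chosen so that $H$ is entire and $H(\rho)\neq0$. The only singularity of $FH$ in $\Re(s)\geq1/2$ is a simple pole at $\rho$. The $L$-functions and their derivatives grow at most polynomially in vertical strips. By Stirling's formula, $H$ and $FH$ therefore decay faster than any power of $|\Im(s)|$ in such strips. It follows that
$$
h(v):=\frac1{2\pi i}\int_{\Re(s)=a}H(s)e^{(s-1/2)v}\,ds
$$
does not depend on $a$, and that $h(v)\ll_{\varphi,\rho,C}e^{-C|v|}$ for every $C>0$.

In the rest of the proof, constants may depend on $\varphi$, $\rho$ and a parameter $\eta>0$. Let $\Psi(w):=e^{-w/2}\sum_\chi c_\chi\sum_{m\leq e^w}\Lambda_\chi(m)$. Then $\Psi(w)\ll e^{w/2}$, and $\Psi(w)=\vartheta(\varphi,w)+O(1)$ by \eqref{eq: powers}. For $\Re(s)>1$ we have $F(s)/s=\int_0^\infty\Psi(w)e^{-(s-1/2)w}dw$. Moving the line of integration to $\Re(s)=1/2$, we get
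$$
\int_0^\infty\Psi(w)h(v-w)\,dw=\frac1{2\pi i}\int_{\Re(s)=2}\frac{F(s)H(s)}se^{(s-1/2)v}\,ds=c\,e^{(\rho-1/2)v}+O(1)
$$
with $c\neq0$. The range $w>(1+\eta)v$ contributes $O(1)$ to the left hand side. By the Cauchy--Schwarz inequality,
$$
\int_0^{(1+\eta)v}|\vartheta(\varphi,w)|^2\,dw\gg e^{(2\Re(\rho)-1)v}
$$
for all large $v$. We conclude by Lemma~\ref{lemma: abel}, taking $\eta$ small.
\end{proof}

\subsection{Optimality of Theorem~\ref{theorem: main}}

As in Bakhvalov's lower bounds for numerical integration \cite{Bak}, we use functions that have positive mean and vanish at the sample points. Write $\Sigma(\eta)$ for the $\eta$-neighborhood of a set $\Sigma\subseteq G^0$.

\begin{lemma}\label{lemma: fooling}
Let $\sigma>0$ and let $j$ be a large integer. Let $\Sigma\subseteq G^0$ be stable under conjugation by $G$, and suppose that $\mu(\Sigma(2^{-j}))\leq\mu(G^0)/2$. Then there is a smooth class function $h_j$, vanishing on $\Sigma$ and outside $G^0$, such that
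\begin{equation}\label{eq: fooling}
\int_Gh_j\,d\mu\gg2^{-j\sigma}\,,\qquad\|h_j\|_{C^l}\ll_l2^{j(l-\sigma)}\quad\text{for all }l\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Rescaling a fixed radial bump function on the Lie algebra, we obtain a smooth central probability density supported in the ball of radius $2^{-j-1}$ about $1$. Its derivatives of order $l$ have $L^1$-norm $O_l(2^{jl})$. Convolve it with $2^{-j\sigma}$ times the indicator function of $G^0\smallsetminus\Sigma(2^{-j})$.
\end{proof}

By a standard property of H\"older--Zygmund spaces, the second bound in \eqref{eq: fooling} implies that the sums $\sum_je_jh_j$ with $|e_j|\leq1$ form a bounded subset of $\cC^\sigma(G)$. Note also that $I(\cdot,X)^{1/2}$ is a seminorm, and that
\begin{equation}\label{eq: trivial}
I(\varphi_t,X)^{1/2}\leq2\sqrt X\,\sup|\varphi|\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem: optimal}]
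(i) We first check that $\mu(C(\eta))\ll\eta^R$, uniformly over the conjugacy classes $C$ of $G$ contained in $G^0$. Every eigenvalue of an element of $C(\eta)$ is within $\eta$ of an eigenvalue of $C$. So the intersection of $C(\eta)$ with a maximal torus of $G^0$ is covered by $(2g)^{2g}$ sets of diameter $O(\eta)$. The claim follows from Weyl's integration formula.

Let $\sigma=R/2$ and $X_j:=cj2^{jR}$, where $c>0$ is a small constant. For $j\geq j_0(c)$ we have $\pi(X_j)\ll c2^{jR}$. Thus Lemma~\ref{lemma: fooling} applies to the union $\Sigma$ of the classes $y_\fp\subseteq G^0$ with $|\fp|\leq X_j$. The resulting function $h_j$ vanishes at every $y_\fp$ with $|\fp|\leq X_j$. Hence $|\delta(h_j,x)|\gg2^{-jR/2}$ whenever $x\leq X_j$ and $\pi(x)>0$, and so
$$
\int_2^{X_j}|\delta(h_j,x)|^2\,dx\gg j\,.
$$
The average of $I(\sum_{j=j_0}^J\pm h_j,X_J)$ over all choices of signs is $\sum_{j=j_0}^JI(h_j,X_J)$, which is $\gg J^2/\log X_J\gg J$ for large $J$. So the continuous seminorms $I(\cdot,X)^{1/2}$ are not uniformly bounded on the unit ball of the Banach space of class functions in $\cC^{R/2}(G)$. By the Banach--Steinhaus theorem, some $\varphi$ in this space has $\sup_XI(\varphi,X)=\infty$. By \eqref{eq: trivial}, its upper limit is infinite.

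(ii) The dimension is at most $D-2\sigma$ for any $\varphi\in\cC^\sigma(G)$, by Theorem~\ref{theorem: main} applied with every $\sigma'<\sigma$. For the lower bound, identify $G^0$ with $(\R/\Z)^D$ and put $\beta:=1-2\sigma/D$. Choose a set $\mathcal N$ of positive integers such that $\#(\mathcal N\cap[1,j])=\beta j-\sqrt j+O(1)$. Let $F$ be the set of points all of whose coordinates have the form $\sum_{i\in\mathcal N}e_i2^{-i}$ with $e_i\in\{0,1\}$. The uniform measure on the digits gives mass $O(2^{-D(\beta j-\sqrt j)})$ to each ball of radius $2^{-j}$, so $F$ has dimension at least $D\beta=D-2\sigma$. On the other hand, $F$ is covered by $O(2^{D(\beta j-\sqrt j)})$ cubes of side $2^{-j}$, so
$$
\mu(F(2^{-j}))\ll2^{-2\sigma j-\sqrt j}\,.
$$

Now let $X_j:=2^{2\sigma j+\sqrt j/2}$. Let $\Sigma$ be the union of the conjugates of the sets $Fy$, for $y\in y_\fp\cap G^0$ and $|\fp|\leq X_j$. Since $G^0$ is abelian, $\Sigma$ is a union of at most $[G:G^0]^2\pi(X_j)\ll X_j$ isometric copies of $F$. So Lemma~\ref{lemma: fooling} applies for large $j$. For $t\in F$, the translate $(h_j)_t$ has the same mean as $h_j$ and vanishes at every $y_\fp$ with $|\fp|\leq X_j$. Therefore
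\begin{equation}\label{eq: hump}
\inf_{t\in F}I((h_j)_t,X_j)\gg2^{-2\sigma j}\frac{X_j}{\log X_j}\longrightarrow\infty\,.
\end{equation}

We choose $j_1<j_2<\cdots$ inductively. The function $f:=\sum_{i<n}h_{j_i}$ is smooth, so its Fourier coefficients decay faster than any power of $\sz\chi$. By \eqref{eq: Weyl} and \eqref{eq: single}, the number $C_n:=\sup_{t,X}I(f_t,X)^{1/2}$ is finite. By \eqref{eq: fooling} and \eqref{eq: hump}, we can take $j_n$ so large that
$$
\inf_{t\in F}I((h_{j_n})_t,X_{j_n})^{1/2}\geq C_n+n\,,\qquad\sup|h_{j_n}|\leq2^{-n}X_{j_i}^{-1/2}\quad\text{for }i<n\,.
$$
Then $\varphi:=\sum_nh_{j_n}$ lies in $\cC^\sigma(G)$. Bounding the terms after the $n$-th by \eqref{eq: trivial}, we get $I(\varphi_t,X_{j_n})^{1/2}\geq n-2$ for all $t\in F$ and all $n$.
\end{proof}

\begin{remark}
The condition $\sigma>0$ cannot be replaced by continuity. Suppose that $G$ is abelian and that Assumption~\ref{ass} holds. By the pigeonhole principle, there are nontrivial characters $\chi_j$ with $\Re\chi_j(y_\fp)\geq1/2$ for $|\fp|\leq X_j:=8^j$. Then $h_j:=2^{-j}\chi_j$ satisfies $I((h_j)_t,X_j)\gg2^j/j$ for all $t\in G$ and all large $j$. The induction above produces a continuous function none of whose translates satisfies \eqref{eq: main}.
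\end{remark}

\section{An application to the discrepancy of CM elliptic curves}\label{section: Mazur}

Let $A$ be an elliptic curve over $\Q$ with CM by an imaginary quadratic field $K$, necessarily of class number one. After an isogeny, we may assume that $A$ has CM by $\mathcal O_K$. The group $G$ is the normalizer of $\Un(1)$ in $\SU(2)$. Its nontrivial irreducible characters are the sign character $\varepsilon$ of $G/G^0$ and the characters $\varrho_m$, for $m\geq1$, which equal $2\cos(m\theta)$ on $G^0$ and vanish elsewhere. Every $y\notin G^0$ satisfies $y^2=-1$ and has angle $\pi/2$. It follows that $u_{\varrho_m}=(-1)^m$ and that
\begin{equation}\label{eq: sm}
s_m:=2\cos(m\theta)=\varrho_m+\cos(m\pi/2)(1-\varepsilon)\qquad\text{on }G\,.
\end{equation}

By Deuring's theorem there is a unitary Hecke character $\xi$ of $K$ such that $L(\varrho_m,s)=L(\xi^m,s)$, where $\xi^m$ is always taken to be primitive. It satisfies $\xi(\bar{\mathfrak a})=\overline{\xi(\mathfrak a)}$ and $\xi(a\mathcal O_K)=\xi_0(a)a/|a|$, where $\xi_0$ is a character of $(\mathcal O_K/\mathfrak f)^\times$ for some ideal $\mathfrak f$. In particular $L(\xi^{-m},s)=L(\xi^m,s)$. So the root number $W_m$ of $\xi^m$ satisfies $W_{-m}=W_m=(-1)^{r_m}$, where $r_m:=r_{\varrho_m}$. We will use the following result.

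\begin{theorem}[Greenberg \cite{Gre83}, \cite{Gre85}]\label{theorem: Greenberg}
There are only finitely many odd $m>0$ such that $W_m=1$ and $L(\xi^m,1/2)=0$.
\end{theorem}

The root numbers are periodic for $m>0$; they are computed explicitly for curves with CM by $\Q(i)$ in \cite{Dev21} and \cite{DDW}. What matters here is that, on the odd integers, their periodic extension is an odd function.

\begin{lemma}\label{lemma: root}
Put $w(m):=\sgn(m)W_m$ for odd $m$, and $w(m):=0$ for even $m$. Then $w$ is a periodic function on $\Z$.
\end{lemma}

\begin{proof}
Let $\mathfrak f_m$ be the conductor of $\xi_0^m$, and let $\mathfrak d$ be the different of $K$. Choose a generator $\beta_m$ of $\mathfrak f_m\mathfrak d$ depending only on $\mathfrak f_m$. For $m\neq0$, Hecke's formula (see \cite[Thm.~3.3.1]{Miy}) reads
$$
W_m=i^{-|m|}\Big(\frac{\beta_m}{|\beta_m|}\Big)^m|\mathfrak f_m|^{-1/2}\sum_{a\in(\mathcal O_K/\mathfrak f_m)^\times}\xi_0^m(a)\,e^{2\pi i\Tr(a/\beta_m)}\,.
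$$
Since $\xi_0$ has finite order, $\mathfrak f_m$, $\beta_m$ and the Gauss sum are periodic in $m$. The ideal $\mathfrak f_m\mathfrak d$ is stable under complex conjugation. Hence $(\beta_m/|\beta_m|)^2=\beta_m/\bar\beta_m$ is a unit of $K$, and so a root of unity. Thus $i^{|m|}W_m$ is the restriction of a periodic function on $\Z$. For odd $m$ we have $i^{|m|}=\sgn(m)i^m$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: Mazur}]
Assumption~\ref{ass}~(1) holds by Remark~\ref{remark: known}. If $f$ is absolutely continuous on $[0,\pi]$, then $f=f(\pi)-\int_0^\pi\mathbf 1_{[0,\theta]}f'(\theta)\,d\theta$. Therefore
\begin{equation}\label{eq: Koksma}
\delta(f,x)=-\int_0^\pi\Delta(\theta,x)f'(\theta)\,d\theta\,,\qquad I(f,X)\leq\pi^2\|f'\|_{q'}^2\,I_q(X)\,,
\end{equation}
where $1/q+1/q'=1$.

(i) Suppose that $I_q(X)$ is bounded. Then so is each $I(s_m,X)$. Since $s_2=\varrho_2+\varepsilon-1$, Theorem~\ref{theorem: noRH} gives the Riemann Hypothesis for $\Lambda(\varrho_2,s)\Lambda(\varepsilon,s)$, and hence for $\Lambda(\varepsilon,s)$. By \eqref{eq: sm}, the same theorem then gives it for every $\Lambda(\varrho_m,s)$.

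Conversely, suppose that Assumption~\ref{ass}~(2) holds. We may take $q\geq2$, so that $1<q'\leq2$. By \eqref{eq: Koksma}, the $m$-th sine coefficient of $\Delta(\cdot,x)$ is $\delta(s_m,x)/(\pi m)$. The inequalities of Hausdorff--Young and Minkowski give
$$
I_q(X)^{q'/2}\ll\sum_{m\geq1}m^{-q'}I(s_m,X)^{q'/2}\,.
$$
This is bounded, because $I(s_m,X)\ll\log^5(2m)$ by \eqref{eq: single} and \eqref{eq: sm}.

(ii) For an integer $M\geq2$, consider the virtual character
$$
\varphi^{(M)}:=\sum_{\substack{0<m<M\\m\text{ odd}}}\frac{W_m}m\Big(1-\frac mM\Big)\varrho_m\,.
$$
By \eqref{eq: sm} it is a function of $\theta$, and its derivative is
$$
i\sum_{|m|<M}w(m)\Big(1-\frac{|m|}M\Big)e^{im\theta}\,.
$$
By Lemma~\ref{lemma: root}, $w$ is a finite linear combination of functions $m\mapsto e^{ima}$ with $a\in\R$. So the derivative is a linear combination of translates of the Fej\'er kernel of order $M$, in which the translations and coefficients do not depend on $M$. That kernel is nonnegative, has mean $1$, and is at most $M$. Hence the derivative has $L^{q'}$-norm $O(M^{1/q})$, and \eqref{eq: Koksma} gives
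\begin{equation}\label{eq: upper}
I(\varphi^{(M)},X)\ll M^{2/q}I_q(X)\,,
\end{equation}
uniformly in $M$, $q$ and $X$.

By Theorem~\ref{theorem: noRH}, the limit $I(\varphi^{(M)})$ is either infinite or given by \eqref{eq: main}. In both cases,
$$
I(\varphi^{(M)})\geq\Big|\sum_{\substack{0<m<M\\m\text{ odd}}}\frac1m\Big(1-\frac mM\Big)W_m(2r_m-1)\Big|^2.
$$
If $W_m=-1$, then $r_m\geq1$ and so $W_m(2r_m-1)\leq-1$. If $W_m=1$, then $W_m(2r_m-1)=-1$ with finitely many exceptions, by Theorem~\ref{theorem: Greenberg}. The sum is therefore at most $-\frac12\log M+O(1)$, and
\begin{equation}\label{eq: lower}
I(\varphi^{(M)})\geq\tfrac15\log^2M\qquad\text{for large }M\,.
\end{equation}
Taking $M=\lceil e^q\rceil$ in \eqref{eq: upper} and \eqref{eq: lower}, we get $\liminf_XI_q(X)\gg q^2$ for large $q$. Since $I_\infty(X)\geq I_q(X)$ for every $q$, it follows that $I_\infty(X)\to\infty$.

(iii) Consider the Banach space of absolutely continuous functions modulo constants, with the norm $\|f'\|_1$. The $\varphi^{(M)}$ are bounded in it, while $\sup_XI(\varphi^{(M)},X)\to\infty$ by \eqref{eq: lower}. We conclude by the Banach--Steinhaus theorem and \eqref{eq: trivial}.
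\end{proof}

\begin{remark}
Under Assumption~\ref{ass}~(2), Parseval's identity and dominated convergence turn the proof of (i) into a formula for the $L^2$-norm of the error term:
$$
\lim_{X\to\infty}I_2(X)=\frac1{2\pi^2}\sum_{m\geq1}\frac{I(s_m)}{m^2}\,,
$$
where $I(s_m)$ is given by \eqref{eq: main} and \eqref{eq: sm}.
\end{remark}

\section{Examples}\label{section: examples}

In this section we suppose that Assumption~\ref{ass} holds.

\subsection{Common zeros}\label{example: common}

Let $A$ be the curve $y^2=x^3-x$ over $\Q(i)$, so that $G=\Un(1)$. Let $\chi$ be the tautological character and let $\varphi=\chi-\bar\chi$. Complex conjugation of primes preserves norms and inverts $y_\fp$, so $\delta(\varphi,x)=0$ for all $x$. This agrees with \eqref{eq: main}, because $L(\chi,s)=L(\bar\chi,s)$. Adding the contributions of $\chi$ and $\bar\chi$ separately, as in \cite[Thm.~1.3]{FG}, would give a positive number.

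\subsection{Absolute moments of the trace}

Let $A$ be an elliptic curve without CM, so that $G=\SU(2)$ and $D=3$. Write $a_1=2\cos\theta$, and let $c\in(-2,2)$ and $\beta>0$. The function $|a_1-c|^\beta$ lies in $H^\sigma(G)$ for $\sigma<\beta+1/2$. By Theorem~\ref{theorem: main}~(i), it satisfies \eqref{eq: main} for every $\beta>1$, whereas \eqref{eq: Devin} fails for $\beta<2$.

The case $\beta=1$ can be treated by Theorem~\ref{theorem: family}. Let $\phi^t:=|a_1-2\cos t|$ for $t\in[0,\pi]$, and let $\chi=\sin(n\theta)/\sin\theta$ with $n\geq3$. Integrating by parts, we find
$$
f_\chi(t)=\frac{8n}\pi\int_0^t(\cos\theta-\cos t)\sin\theta\,\sin(n\theta)\,d\theta=-\frac{8\sin^2t}\pi\cdot\frac{\sin(nt)}n+O(n^{-2})\,.
$$
Let $\nu$ be a measure on $[0,\pi]$ of exponent $\alpha\in(0,1]$. Lemma~\ref{lemma: trace}, applied to the circle group, gives $B_j\ll_\nu2^{-j\alpha/2}$. By Frostman's lemma, $|a_1-c|$ satisfies \eqref{eq: main} for all $c$ outside a set of Hausdorff dimension zero.

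\subsection{Generic abelian varieties}

Let $G=\USp(2g)$, so that $D=2g^2+g$ and $R=g$. Condition \eqref{eq: Devin} covers $\sigma>2g^2+g/2$, and Theorem~\ref{theorem: main}~(i) covers $\sigma>g^2+g/2$. Part (ii) also gives information about individual translates. The function $\varphi_t$ depends only on the conjugacy class of $t$, so the exceptional set is a union of classes. If $t$ has $2g$ distinct eigenvalues, its class has dimension $D-g$. Therefore $\varphi_t$ satisfies \eqref{eq: main} for \emph{every} such $t$, as soon as $\varphi$ is continuous and lies in $H^\sigma(G)$ for some $\sigma>g/2$.

\end{document}
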